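\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\ACFA}{\mathrm{ACFA}}
\newcommand{\acl}{\mathrm{acl}_{\sigma}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Gal}{\mathrm{Gal}}
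\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\KP}{\mathrm{KP}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Ls}{\mathcal{L}_{\sigma}}

\title{A short proof of the theorems on 3-amalgamation and the Kim-Pillay group in $\mathrm{ACFA}^{+}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ludwig determined the algebraically closed sets over which 3-amalgamation holds in $\ACFA^{+}$, the theory of generic difference fields with an additive character on the fixed field. He then computed the connected component of the Kim-Pillay group, which Hrushovski had conjectured to be abelian. We give a short proof of both theorems. Working over $A$, we extend the character to the group of all $x$ with $\sigma(x)-x\in A$. For the extended character, amalgamation is never obstructed, and the Kim-Pillay group is the group of characters by which it can be twisted. The proof uses neither simplicity nor the model theory of pseudofinite fields with a character.
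\end{abstract}

\maketitle

\section{Introduction}

Ax's theory of finite fields \cite{Ax} has been extended in two directions that concern us here. One leads to $\ACFA$, the theory of existentially closed difference fields \cite{Mac,CH}, whose models have pseudofinite fixed fields. The other is Hrushovski's theory $\mathrm{PF}^{+}$ of pseudofinite fields with an additive character, formulated in continuous logic \cite{Hr}. Both have 3-amalgamation over algebraically closed sets. Hrushovski noticed that their combination $\ACFA^{+}$ behaves differently \cite[Section 6.3]{Hr}. The character turns a torsor under the fixed field into a circle, and automorphisms may rotate this circle. He predicted that such torsors account for all failures of 3-amalgamation, and that the connected component of the Kim-Pillay group is abelian. Ludwig proved both predictions in a precise form \cite{Lud}. The purpose of this article is to give a simpler proof of his two theorems.

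\subsection*{Presentation of main results}
All fields have characteristic $0$. A \emph{character} of an abelian group is a homomorphism to the unit circle $S^{1}$. In a difference field we put $\wp(x):=\sigma(x)-x$.

\begin{definition*}[\cite{Hr,Lud}]
A model of $\ACFA^{+}$ is a model $(K,\sigma)$ of $\ACFA$, with fixed field $F$, together with a predicate $\Psi\colon K\to S^{1}\cup\{0\}$ that vanishes outside $F$, restricts to a character of $(F,+)$, and satisfies the following.
\begin{itemize}
\item[$(\star)$] If $Z\subseteq\mathbb{A}^{n}$ is an absolutely irreducible curve over $F$ that lies in no hyperplane $\sum m_{i}X_{i}=b$ with $m\in\mathbb{Z}^{n}\setminus\{0\}$ and $b\in F$, then $\Psi(Z(F))$ is dense in $(S^{1})^{n}$.
\end{itemize}
\end{definition*}

Here $\Psi$ is applied coordinatewise. Condition $(\star)$ is axiomatisable by \cite[Lemma 3.5]{Hr}. We work in a monster model of an arbitrary completion, and write $\acl(X)$ for the algebraic closure of the difference field generated by $X$.

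\begin{theoremintro}[See Theorem \ref{thm:amalg}]\label{thm:A}
Let $A=\acl(A)$. Then $\ACFA^{+}$ has 3-amalgamation over $A$ if and only if $A$ is $\sigma$-AS-closed, that is, $\wp(A)=A$.
\end{theoremintro}

\begin{theoremintro}[See Theorem \ref{thm:KP}]\label{thm:B}
Let $A_{0}$ be a small set and $A=\acl(A_{0})$. The identity component of the Kim-Pillay group over $A_{0}$ is isomorphic, as a topological group, to
\[
\Hom\bigl(A/\wp(A),S^{1}\bigr)\;\cong\;\prod_{W}\varprojlim\mathbb{R}/n\mathbb{Z},
\]
where $W$ is a $\mathbb{Q}$-basis of $A/\wp(A)$. In particular, it is abelian.
\end{theoremintro}

The idea is to replace $F=\wp^{-1}(0)$ by the larger group $V=\wp^{-1}(A)$, and to fix a character $\chi$ of $V$ extending $\Psi$. In an independent triple, every additive relation between elements of $V$ on the three edges comes from elements of $V$ at the vertices (Lemma \ref{lem:lattice}). The corresponding statement for $F$ is false. As a result, amalgamation problems that respect $\chi$ always have a solution. If $\wp(A)=A$, then every problem respects $\chi$. In general an automorphism over $A$ multiplies $\chi$ by a character of $A/\wp(A)$. A single amalgamation problem, whose three edges are equal, then shows both that a nontrivial twist obstructs amalgamation and that an automorphism with trivial twist is Lascar strong.

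The route to Theorem \ref{thm:B} in \cite{Lud} is considerably longer. It begins with quantifier elimination for the structure induced on $F$, which rests on Hrushovski's results on $\mathrm{PF}^{+}$, and a transfer theorem for expansions of stably embedded sets. After Theorem \ref{thm:A}, it passes through an Independence Theorem for a new notion of strong type, simplicity, a description of the bounded closure, and a comparison of the Kim-Pillay and Shelah groups in continuous logic. None of these steps is needed here, and we use no result of \cite{Lud}. Apart from basic continuous logic, our inputs are classical facts on $\ACFA$ and on pure pseudofinite fields, stated in Section \ref{sec:prelim}.

Several ingredients come from earlier work. The equivalence relations $\Psi(x-y)=1$ on torsors are Hrushovski's, and our homomorphism $\rho$ is Ludwig's rotation map. The specialisation argument in Lemma \ref{lem:lattice} goes back to \cite[(1.9)]{CH}, and Ludwig uses it for the same purpose. The description of types in Section \ref{sec:theory} is also due to Ludwig; our direct proof borrows the reduction to curves from \cite{Hr}. Reading off strong types from amalgamation is a familiar idea from simple theories \cite{KP}. What we add is the extended character, and the shortcuts it allows.

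\subsection*{Structure of the article}
Section \ref{sec:prelim} fixes the definitions and lists the results we quote. In Section \ref{sec:theory} we derive an embedding theorem from $(\star)$. Theorem \ref{thm:A} is proved in Section \ref{sec:amalg} and Theorem \ref{thm:B} in Section \ref{sec:KP}. Section \ref{sec:remarks} contains two closing remarks.

\section{Preliminaries}\label{sec:prelim}

\begin{convention}
We use continuous logic \cite{BBHU} with the discrete metric. Throughout, $M$ is a monster model of a completion of $\ACFA^{+}$ and $F$ is its fixed field. Its reduct to the language $\Ls$ of difference rings is a monster model of $\ACFA$. A \emph{model} is a small elementary substructure of $M$. A \emph{closed field} is a small algebraically closed field with an automorphism $\sigma$, not necessarily contained in $M$. Embeddings commute with $\sigma$, and an \emph{$A$-embedding} is one that fixes $A$ pointwise. \emph{Independence} of closed fields over a common closed subfield means algebraic independence.
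\end{convention}

We will use two elementary constructions repeatedly.

\emph{Gluing.} Characters of two subgroups of an abelian group that agree on the intersection have a common extension to the whole group. Indeed, they define a character of the sum, and $S^{1}$ is divisible.

\emph{Free amalgams.} If $B$ and $N$ are closed fields extending a closed field $C$, then $B\otimes_{C}N$ is a domain. Extending $\sigma\otimes\sigma$ to the algebraic closure of its fraction field gives a closed field in which $B$ and $N$ are independent over $C$. In particular, $B\cap N=C$ there.

\subsection{Some facts on $\ACFA$ and pseudofinite fields}
The following definition applies to both $\ACFA$ and $\ACFA^{+}$. It is the usual one, written with maps in place of types.

\begin{definition}\label{def:amalg}
Let $A\subseteq M$ be closed. A \emph{3-amalgamation problem} over $A$ consists of closed subfields $B_{i}$ and $B_{ij}$ of $M$ containing $A$, and elementary $A$-embeddings
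\[
B_{i}\longrightarrow B_{ij}\longleftarrow B_{j}\qquad(1\leq i<j\leq 3),
\]
such that the two images are independent over $A$ and $B_{ij}$ is the algebraic closure of their compositum. A \emph{solution} consists of elementary $A$-embeddings $f_{ij}\colon B_{ij}\to M$ such that, for each $i$, the two induced maps $B_{i}\to M$ are the same map $f_{i}$, and $f_{1}(B_{1}),f_{2}(B_{2}),f_{3}(B_{3})$ are independent over $A$. We say that \emph{3-amalgamation holds over $A$} if every such problem has a solution.
\end{definition}

\begin{fact}[{\cite[(1.1)--(1.3), (1.9), (1.11)]{CH}}]\label{fact:acfa}\leavevmode
\begin{enumerate}[(a)]
\item Let $C\subseteq M$ be closed. Every closed field extending $C$ has a $C$-embedding into $M$, and every embedding $C\to M$ is $\Ls$-elementary.
\item In $\ACFA$, 3-amalgamation holds over every closed subfield of $M$.
\item The field $F$ is pseudofinite. Every $\Ls(M)$-definable subset of $F^{n}$ is definable, with parameters, in the pure field $F$.
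\end{enumerate}
\end{fact}

Models of $\ACFA$ are existentially closed, so $\wp$ is surjective on $M$ and on every model.

\begin{fact}[{\cite[(2.7)]{CDM}}]\label{fact:cdm}
In a pseudofinite field $F$, every definable subset of $F^{n}$ is defined by a finite conjunction of formulas $\exists t\;g(x,t)=0$, where $t$ is a single variable and $g$ is a polynomial over $F$.
\end{fact}

\subsection{The Kim-Pillay group}
Let $A_{0}\subseteq M$ be small. The group $\Aut_{\KP}^{A_{0}}$ consists of those $g\in\Aut(M/A_{0})$ that fix every class of every bounded $A_{0}$-type-definable equivalence relation. The \emph{Kim-Pillay group} is
\[
\Gal_{\KP}^{A_{0}}:=\Aut(M/A_{0})/\Aut_{\KP}^{A_{0}}.
\]
If $E$ is such a relation on $M^{n}$, a subset of $M^{n}/E$ is \emph{closed} when its preimage in $M^{n}$ is type-definable over a small set. As in \cite{LP,Lud}, the Kim-Pillay group carries the topology of pointwise convergence on these spaces. This is the coarsest topology making all maps $[g]\mapsto g(b)/E$ continuous. We write $H_{\KP}^{A_{0}}$ for the identity component.

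\begin{remark}\label{rem:lascar}
Recall that an automorphism $g$ fixing pointwise a model $N\supseteq A_{0}$ lies in $\Aut_{\KP}^{A_{0}}$. Indeed, given a tuple $b$, let $(c_{i})_{i<\omega}$ be a Morley sequence, over $N\cup\{b,g(b)\}$, of a global coheir of $\tp(b/N)$. Both $b,c_{0},c_{1},\dots$ and $g(b),c_{0},c_{1},\dots$ are $N$-indiscernible, and an indiscernible sequence stays within one class of any bounded invariant equivalence relation.
\end{remark}

\section{Types in $\ACFA^{+}$}\label{sec:theory}

The next lemma is the only place where $(\star)$ is used.

\begin{lemma}\label{lem:dense}
Let $C\subseteq M$ be closed. Let $c\in F^{n}$ be $\mathbb{Q}$-linearly independent modulo $C$ and of transcendence degree $1$ over $C$. For every $r\in(S^{1})^{n}$, some realisation $c'$ of $\tp_{\Ls}(c/C)$ satisfies $\Psi(c')=r$.
\end{lemma}

\begin{proof}
By saturation it suffices to show that $\Psi(X)$ is dense in $(S^{1})^{n}$ for each $\Ls(C)$-definable $X\subseteq F^{n}$ containing $c$. By Facts \ref{fact:acfa}(c) and \ref{fact:cdm}, $X$ is defined in $F$ by a formula $\bigwedge_{i}\exists t\,g_{i}(x,t)=0$. Choose a closed $N\subseteq M$ containing $C$ and the coefficients of the $g_{i}$, and put $k=N\cap F$. Using a free amalgam and Fact \ref{fact:acfa}(a), we may replace $c$ by a realisation of its $\Ls$-type that is independent from $N$ over $C$. Then $c$ is $\mathbb{Q}$-linearly independent modulo $N$, and has transcendence degree $1$ over $N$. The fields $N$ and $F$ are linearly disjoint over $k$ (compare a shortest linear relation with its image under $\sigma$), so $c$ also has transcendence degree $1$ over $k$.

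Pick $d_{i}\in F$ with $g_{i}(c,d_{i})=0$, taking $d_{i}=0$ if $g_{i}(c,T)$ is the zero polynomial. Each $d_{i}$ is algebraic over $k(c)$. Append some of the $d_{i}$ to $c$ to get a tuple $e$ that is a basis, modulo $k$, of the $\mathbb{Q}$-span of $c$ and the $d_{i}$. Then $d_{i}=\ell_{i}(e)$ for affine functions $\ell_{i}$ over $k$.

As $k$ is relatively algebraically closed in $F$, the locus $Z$ of $e$ over $k$ is an absolutely irreducible curve. If $Z$ were in a hyperplane $\sum m_{j}X_{j}=b$ as in $(\star)$, then evaluating at a point of $Z(N)$ would give $b\in k$, contrary to the choice of $e$. Thus $\Psi(Z(F))$ is dense. The equations $g_{i}(c,\ell_{i}(e))=0$ hold identically on $Z$, so the projection to the first $n$ coordinates maps $Z(F)$ into $X$. Hence $\Psi(X)$ is dense.
\end{proof}

\begin{proposition}\label{prop:embed}
Let $C\subseteq M$ be closed, let $B$ be a closed field extending $C$, and let $\theta$ be a character of $\Fix(B)$ that agrees with $\Psi$ on $\Fix(C)$. There is a $C$-embedding $h\colon B\to M$ with $\Psi\circ h=\theta$ on $\Fix(B)$.
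\end{proposition}

\begin{proof}
By Zorn's lemma, we may enlarge $C$ so that no closed subfield of $B$ properly containing $C$ has such an embedding. If $\Fix(B)\subseteq C$, any $C$-embedding of $B$ will do, and one exists by Fact \ref{fact:acfa}(a).

Otherwise take $t\in\Fix(B)\setminus C$. The field $B'=C(t)^{\mathrm{alg}}$ is closed, and by Fact \ref{fact:acfa}(a) we may regard it as a difference subfield of $M$. A finitely generated subgroup of $\Fix(B')/\Fix(C)$ is free; let $c$ lift a basis. By Lemma \ref{lem:dense}, some $C$-embedding $h\colon B'\to M$ satisfies $\Psi(h(c))=\theta(c)$. Then $\Psi\circ h=\theta$ on $\Fix(C)+\sum\mathbb{Z}c_{i}$. Every finite subset of $\Fix(B')$ lies in such a group, so by saturation one embedding works on all of $\Fix(B')$. This contradicts the maximality of $C$.
\end{proof}

\begin{corollary}\label{cor:types}
A $\Psi$-preserving isomorphism between closed subfields of $M$ is elementary, and therefore extends to an automorphism of $M$.
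\end{corollary}

\begin{proof}
By Proposition \ref{prop:embed}, these isomorphisms form a back-and-forth system.
\end{proof}

\section{3-amalgamation and the extended character}\label{sec:amalg}

\begin{notation}
Fix a closed $A\subseteq M$. For a difference field $B\supseteq A$ put
\[
V(B):=\{x\in B\mid\wp(x)\in A\}.
\]
This is an additive group containing $A+\Fix(B)$. \emph{Fix, once and for all, a character $\chi$ of $V(M)$ that extends $\Psi|_{F}$.} If $A\subseteq B\subseteq M$ with $B$ closed, an $A$-embedding $h\colon B\to M$ \emph{preserves $\chi$} if $\chi\circ h=\chi$ on $V(B)$. Such a map preserves $\Psi$, so it is elementary. Finally, put
\[
\Gamma:=\Hom\bigl(A/\wp(A),S^{1}\bigr),
\]
with the topology of pointwise convergence. We view its elements as characters of $A$.
\end{notation}

If $A\subseteq N\subseteq D$ are difference fields and $A\subseteq\wp(N)$, then clearly
\begin{equation}\label{eq:split}
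V(D)=V(N)+\Fix(D).
\end{equation}
This lets us transfer the embedding theorem from $\Psi$ to $\chi$.

\begin{lemma}\label{lem:embed}
Let $B$ be a closed field extending $A$, and let $\theta$ be a character of $V(B)$ that agrees with $\chi$ on $A$. For every model $N\supseteq A$ there is an $A$-embedding $h\colon B\to M$ such that $\chi\circ h=\theta$ on $V(B)$ and $h(B)$ is independent from $N$ over $A$.
\end{lemma}

\begin{proof}
Let $D$ be a free amalgam of $B$ and $N$ over $A$. Since $V(B)\cap V(N)=A$, we can glue $\theta$ and $\chi|_{V(N)}$ to a character $\theta'$ of $V(D)$. Proposition \ref{prop:embed} gives an $N$-embedding $h\colon D\to M$ with $\Psi\circ h=\theta'$ on $\Fix(D)$. The characters $\chi\circ h$ and $\theta'$ agree on $V(N)$ and on $\Fix(D)$. By \eqref{eq:split} they agree on $V(D)$.
\end{proof}

The reason for passing from $F$ to $V$ is the following identity.

\begin{lemma}\label{lem:lattice}
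Let $B_{1},B_{2},B_{3}$ be closed subfields of a closed field, independent over $A$. Put $B_{ij}=(B_{i}B_{j})^{\mathrm{alg}}$ and $V_{w}=V(B_{w})$. Then
\[
V_{12}\cap(V_{13}+V_{23})=V_{1}+V_{2}.
\]
\end{lemma}

\begin{proof}
The inclusion $\supseteq$ is clear. Let $u\in V_{12}$, and suppose that $v\in B_{13}$ and $u-v\in B_{23}$. Choose a finite tuple $c$ in $B_{3}$ and polynomials $P(z,T)$ over $B_{1}$ and $Q(z,T)$ over $B_{2}$ such that $z=c$ satisfies
\[
P(z,T)\not\equiv0,\qquad Q(z,T)\not\equiv0,\qquad\exists y\;\bigl(P(z,y)=Q(z,u-y)=0\bigr).
\]
This is a constructible condition over $B_{12}$, so it holds on a dense open subset of the locus of $c$ over $B_{12}$. By independence that locus is defined over the algebraically closed field $A$. Hence some tuple in $A$ satisfies the condition. A witness $y$ for this tuple lies in $B_{1}$, and $u-y$ lies in $B_{2}$. Finally,
\[
\wp(y)=\wp(u)-\wp(u-y)\in B_{1}\cap B_{2}=A,
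\]
so $y\in V_{1}$ and $u-y\in V_{2}$.
\end{proof}

\begin{proposition}\label{prop:amalg}
A 3-amalgamation problem over $A$ whose six maps preserve $\chi$ has a solution in $\ACFA^{+}$.
\end{proposition}

\begin{proof}
By Fact \ref{fact:acfa}(b), the problem has a solution in $\ACFA$. So we may place the fields $B_{w}$ inside one abstract closed field $D$, with $B_{1},B_{2},B_{3}$ independent over $A$. Each $V_{w}=V(B_{w})$ brings its own copy $\chi_{w}$ of $\chi$, and by hypothesis $\chi_{ij}$ extends $\chi_{i}$ and $\chi_{j}$.

Independence gives $V_{13}\cap V_{23}=V_{3}$, so $\chi_{13}$ and $\chi_{23}$ glue to a character of $V_{13}+V_{23}$. This character agrees with $\chi_{12}$ on $V_{1}+V_{2}$, which by Lemma \ref{lem:lattice} is the whole intersection with $V_{12}$. Gluing again, we get a character $\theta$ of $V(D)$ that extends all three $\chi_{ij}$. Embed $D$ in $M$ by Lemma \ref{lem:embed}. The resulting maps $B_{ij}\to M$ preserve $\chi$, so they are elementary and form a solution.
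\end{proof}

Next we twist $\chi$. Let $N\supseteq A$ be a model and $\gamma\in\Gamma$. The character $\theta=\chi\cdot(\gamma\circ\wp)$ of $V(N)$ agrees with $\chi$ on $A+\Fix(N)$. Lemma \ref{lem:embed} and Corollary \ref{cor:types} therefore give an elementary $A$-embedding $h_{\gamma}\colon N\to M$, with image independent from $N$ over $A$, such that
\begin{equation}\label{eq:twist}
\Psi\bigl(h_{\gamma}(x)-x\bigr)=\gamma(\wp(x))\qquad\text{for all }x\in V(N).
\end{equation}

\begin{definition}
Let $N\supseteq A$ be a model and $h\colon N\to M$ an elementary $A$-embedding with $h(N)$ independent from $N$ over $A$. We denote by $\Delta(h)$ the 3-amalgamation problem in which every $B_{i}$ is $N$, every $B_{ij}$ is $\acl(N\cup h(N))$, and for $i<j$ the map $B_{i}\to B_{ij}$ is the inclusion while $B_{j}\to B_{ij}$ is $h$.
\end{definition}

\begin{theorem}\label{thm:amalg}
In $\ACFA^{+}$, 3-amalgamation holds over $A$ if and only if $\wp(A)=A$.
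\end{theorem}

\begin{proof}
If $\wp(A)=A$, then $V(B)=A+\Fix(B)$ for every $B\supseteq A$, by \eqref{eq:split}. So every elementary $A$-embedding preserves $\chi$, and Proposition \ref{prop:amalg} applies.

Conversely, assume 3-amalgamation over $A$. Let $\gamma\in\Gamma$ and take a solution of $\Delta(h_{\gamma})$. Given $a\in A$, choose $x\in N$ with $\wp(x)=a$. By \eqref{eq:twist}, $\Psi(f_{j}(x)-f_{i}(x))=\gamma(a)$ for all $i<j$. Since $\Psi$ is a character of $F$, it follows that $\gamma(a)^{2}=\gamma(a)$. Thus $\Gamma$ is trivial, and so is $A/\wp(A)$.
\end{proof}

\section{Computation of the Kim-Pillay group}\label{sec:KP}

Let $A_{0}\subseteq M$ be small and $A=\acl(A_{0})$. We keep the notation of Section \ref{sec:amalg}. For $g\in\Aut(M/A)$, the character $(\chi\circ g)/\chi$ of $V(M)$ is trivial on $A+F$. As $\wp$ induces an isomorphism $V(M)/(A+F)\cong A/\wp(A)$, there is a unique $\rho(g)\in\Gamma$ with
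\[
\chi\circ g=\chi\cdot(\rho(g)\circ\wp),\qquad\text{that is,}\qquad\rho(g)(\wp(x))=\Psi(g(x)-x)\quad\text{for }x\in V(M).
\]
Since $\wp\circ g=\wp$ on $V(M)$, the map $\rho\colon\Aut(M/A)\to\Gamma$ is a homomorphism. Its kernel is the stabiliser of $\chi$. It is surjective by \eqref{eq:twist}, because $h_{\gamma}$ extends to an automorphism and $\wp(V(N))=A$.

\begin{lemma}\label{lem:model}
Let $N\supseteq A$ be a model and let $h\colon N\to M$ be an $A$-embedding that preserves $\chi$, with $h(N)$ independent from $N$ over $A$. Then $h$ extends to an automorphism of $M$ that fixes pointwise a model containing $A$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:amalg}, $\Delta(h)$ has a solution. After composing with an automorphism, we may assume that $f_{12}$ is the identity, so that $f_{1}=\mathrm{id}_{N}$ and $f_{2}=h$. The elementary map $f_{23}\circ f_{13}^{-1}$ sends $f_{1}(x)$ to $f_{2}(x)$ and $f_{3}(x)$ to itself, for all $x\in N$. So it extends $h$ and fixes the model $f_{3}(N)$. Extend it to an automorphism.
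\end{proof}

For a finite $\Ls(A_{0})$-definable set $O\subseteq M$, define an equivalence relation on $M$ by
\[
y\mathrel{E_{O}}z\quad\iff\quad\wp(y),\wp(z)\notin O,\quad\text{or}\quad\wp(y)=\wp(z)\in O\text{ and }\Psi(y-z)=1.
\]
It is $A_{0}$-type-definable and has at most $2^{\aleph_{0}}$ classes. Every element of $A$ belongs to some such $O$.

\begin{proposition}\label{prop:kernel}
We have $\Aut_{\KP}^{A_{0}}=\ker\rho$.
\end{proposition}

\begin{proof}
Let $g\in\Aut_{\KP}^{A_{0}}$ and $a\in A$. Choose $O\ni a$ and $x$ with $\wp(x)=a$. From $g(x)\mathrel{E_{O}}x$ we get $g(a)=a$ and $\Psi(g(x)-x)=1$. Hence $g\in\ker\rho$.

Conversely, let $g\in\ker\rho$ and let $N\supseteq A$ be a model. Lemma \ref{lem:embed} gives an $A$-embedding $h\colon N\to M$ that preserves $\chi$ and whose image is independent over $A$ from a model containing $N\cup g(N)$. Lemma \ref{lem:model} applies to $h$, and also to $h\circ g^{-1}\colon g(N)\to M$. Call the resulting automorphisms $\alpha$ and $\beta$. Then $\alpha^{-1}\beta g$ fixes $N$ pointwise. So $g$ is a product of three automorphisms, each fixing a model that contains $A$, and Remark \ref{rem:lascar} applies.
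\end{proof}

It remains to identify the topology.

\begin{theorem}\label{thm:KP}
We have $H_{\KP}^{A_{0}}=\Aut(M/A)/\Aut_{\KP}^{A_{0}}$, and $\rho$ induces an isomorphism of topological groups
\[
H_{\KP}^{A_{0}}\;\cong\;\Gamma\;\cong\;\prod_{W}\varprojlim\mathbb{R}/n\mathbb{Z},
\]
where $W$ is a $\mathbb{Q}$-basis of $A/\wp(A)$.
\end{theorem}

\begin{proof}
We have $\Gamma\cong\prod_{W}\Hom(\mathbb{Q},S^{1})$ and $\Hom(\mathbb{Q},S^{1})=\varprojlim\Hom(\frac{1}{n}\mathbb{Z},S^{1})\cong\varprojlim\mathbb{R}/n\mathbb{Z}$. In particular, $\Gamma$ is connected and Hausdorff. Put $H=\Aut(M/A)/\Aut_{\KP}^{A_{0}}$. By Proposition \ref{prop:kernel}, $\rho$ induces a group isomorphism $\bar\rho\colon H\to\Gamma$.

Let $\wp(x)=a\in A$ and choose $O\ni a$. The definable function $y\mapsto\Psi(y-x)$ is constant on $E_{O}$-classes, so it induces a continuous function on $M/E_{O}$. Hence $[g]\mapsto\Psi(g(x)-x)$ is continuous on $\Gal_{\KP}^{A_{0}}$. This shows that $\bar\rho$ is continuous. Moreover, this function has modulus $1$ if $g(a)=a$ and vanishes otherwise. So $H$ is an intersection of clopen sets, and therefore contains $H_{\KP}^{A_{0}}$.

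To see that $H$ is compact, choose a model $N\supseteq A$ that meets every class of every bounded $A_{0}$-type-definable equivalence relation $E$ on every $M^{n}$. Let $Y$ be the compact space of types over $N$ that extend $\tp(N/A)$. Its points are the types $\tp(g(N)/N)$ with $g\in\Aut(M/A)$. Such a type determines $\rho(g)$, and hence $[g]$, so we have a surjection $Y\to H$. The preimage in $M^{n}$ of a closed set $Z\subseteq M^{n}/E$ is type-definable and, by Remark \ref{rem:lascar}, invariant over $N$. It is therefore type-definable over $N$. Thus for $b\in N^{n}$, the condition $g(b)/E\in Z$ is closed in $Y$. Since these $b$ represent all classes, $Y\to H$ is continuous, and $H$ is compact.

A continuous bijection from a compact space to a Hausdorff space is a homeomorphism. So $\bar\rho$ is a homeomorphism, $H$ is connected, and $H=H_{\KP}^{A_{0}}$.
\end{proof}

\section{Further remarks}\label{sec:remarks}

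\subsection{Lascar strong automorphisms}
The proof of Proposition \ref{prop:kernel} shows directly that the Lascar group and the Kim-Pillay group coincide over every small set. If $A_{0}$ is closed, this group is $\Gamma$ itself. Over $\emptyset$ its identity component is nontrivial in every completion. Indeed, a solution of $\sigma(x)=x+1$ has an infinite $\sigma$-orbit, so $1\notin\wp(\mathbb{Q}^{\mathrm{alg}})$.

\subsection{Simplicity}
Independence in $\ACFA^{+}$ inherits from $\ACFA$ all the axioms of the Kim-Pillay criterion except Extension and the Independence Theorem. Lemma \ref{lem:embed} with $\theta=\chi$ gives Extension, and Theorem \ref{thm:amalg} gives the Independence Theorem over models. As in \cite{Lud}, simplicity then follows from Ben Yaacov's version of the criterion \cite[Theorem 1.51]{BY}. We have not revisited the results of \cite{Lud} on the limit theory of Frobenius fields or on elimination of imaginaries.

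\begin{thebibliography}{99}

\bibitem{Ax} J.~Ax, \emph{The elementary theory of finite fields}, Ann. of Math. (2) \textbf{88} (1968), 239--271.

\bibitem{BY} I.~Ben Yaacov, \emph{Simplicity in compact abstract theories}, J. Math. Log. \textbf{3} (2003), 163--191.

\bibitem{BBHU} I.~Ben Yaacov, A.~Berenstein, C.~W.~Henson and A.~Usvyatsov, \emph{Model theory for metric structures}, in: Model theory with applications to algebra and analysis, Vol.~2, London Math. Soc. Lecture Note Ser. \textbf{350}, Cambridge Univ. Press, 2008, 315--427.

\bibitem{CDM} Z.~Chatzidakis, L.~van den Dries and A.~Macintyre, \emph{Definable sets over finite fields}, J. Reine Angew. Math. \textbf{427} (1992), 107--135.

\bibitem{CH} Z.~Chatzidakis and E.~Hrushovski, \emph{Model theory of difference fields}, Trans. Amer. Math. Soc. \textbf{351} (1999), 2997--3071.

\bibitem{Hr} E.~Hrushovski, \emph{Ax's theorem with an additive character}, EMS Surv. Math. Sci. \textbf{8} (2021), 179--216.

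\bibitem{KP} B.~Kim and A.~Pillay, \emph{Simple theories}, Ann. Pure Appl. Logic \textbf{88} (1997), 149--164.

\bibitem{LP} D.~Lascar and A.~Pillay, \emph{Hyperimaginaries and automorphism groups}, J. Symbolic Logic \textbf{66} (2001), 127--143.

\bibitem{Lud} S.~M.~Ludwig, \emph{Model theory of difference fields with an additive character on the fixed field}, arXiv:2512.10583 (2025).

\bibitem{Mac} A.~Macintyre, \emph{Generic automorphisms of fields}, Ann. Pure Appl. Logic \textbf{88} (1997), 165--180.

\end{thebibliography}

\end{document}
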